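\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\Em}{E_\mu^{\rm min}}
\newcommand{\sCC}{\sigma_{\rm CC}}

\title{The Largest Possible Upward-Muon Rate\\ in a Neutrino Telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predicted rates of upward muons rest on a neutrino-nucleon cross section that
is extrapolated far beyond the data. We find the exact maximum of the
upward-muon acceptance over all charged-current cross sections that do not
decrease with energy and over all neutral-current interactions, with
regeneration to all orders and fluctuating muon ranges. Up to a negligible
target-mass correction, this class contains every choice of structure
functions. For a point source or a uniform Earth, a constant cross section
without regeneration is optimal. For a layered Earth the problem reduces to
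finitely many parameters. In a detector modeled on IceCube, with a threshold of
100~TeV or more and a spectrum at least as steep as $E^{-2}$, fewer than one in
7400 upward-going muon neutrinos above threshold can deliver a muon above
threshold.
\end{abstract}

Neutrino telescopes now measure an astrophysical $\nu_\mu$ flux with upward
muons \cite{ic}, and have recorded a muon of about 120~PeV \cite{km3}. At the
highest energies the conversion of such counts into fluxes relies on parton
distributions at unmeasured values of $x$. The cross section enters twice: it
produces the muons, and it makes the Earth opaque. Gandhi, Quigg, Reno and
Sarcevic \cite{source} found that raising it by a factor of four to ten at the
highest energies changed their rates, for thresholds of 1--10~TeV, by only
$15\%$. Later work has improved the cross section \cite{xsec}, the treatment of
neutral-current regeneration \cite{regen}, and the description of muon
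propagation \cite{palmisano,mb}. Each of these calculations applies to a given
model of the interaction.

The dependence on that model was studied in Ref.~\cite{kw} for air-shower
detectors. The work closest to ours is that of Hussain, Marfatia, McKay and
Seckel \cite{hmms}. They showed that the upward rate in a telescope is nearly
unchanged by an overall rescaling of the Standard Model cross sections, using
exponential attenuation in a uniform Earth and numerical solutions for a
three-parameter family of models. They also found that the inelasticity and the
detector depth matter. This leaves open how large the rate can be when the
energy dependence and the inelasticity distributions are arbitrary functions.

In this paper we answer that question. We prove a ceiling on the acceptance
that holds for all such functions at once, and show that it cannot be lowered.
We then put it in closed form for a detector under ice and derive limits on
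event rates. We also obtain a bound for resonant cross sections. As in the
upward-muon calculation of Ref.~\cite{source}, we treat incident $\nu_\mu$ and
$\bar\nu_\mu$. Muons from $\nu_\tau$ are a separate contribution, $13$--$18\%$
in the Standard Model \cite{mb}, and are not covered.

We need only one property of the charged-current cross section, and it follows
from positivity. At lowest order in the weak interaction, with massless leptons
and a target of mass $M$ \cite{bp},
\begin{equation}
\frac{d\sCC}{dQ^2d\nu}=K(Q^2,\nu)\left[W_+a_+^2+W_-a_-^2+2W_0\,a_+a_-\right],
\qquad a_\pm=\frac{2E-\nu\pm q}{2E}.
\label{helicity}
\end{equation}
Here $E$ is the neutrino energy, $\nu$ is the energy transfer, and
$q=\sqrt{\nu^2+Q^2}$. The factor $K$ and the helicity structure functions
$W_{\pm},W_0$ are nonnegative and independent of $E$. The allowed region is
$a_-\ge0$, which grows with $E$. The hadronic final state has squared mass
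$(M+\nu)^2-q^2\ge 0$, so $q-\nu\le M$. Both quantities
$(2E-\nu\pm q)/(2E+M)$ therefore increase with $E$, and
\begin{equation}
\sCC(E)\big/\left(1+M/2E\right)^2\quad\text{does not decrease with }E.
\label{mono}
\end{equation}
This is true for any small-$x$ extrapolation, with or without saturation or
nuclear shadowing. We first assume that $\sCC$ itself is nondecreasing, and
restore the mass factor below.

We describe the passage through the Earth by the usual transport model
\cite{regen}. Neutrinos travel in straight lines, without oscillation, through
matter of fixed composition, and $t$ is the column depth traversed.
Neutral-current interactions lower the energy. They occur at a bounded rate and
are otherwise arbitrary; absorption without a muon counts as scattering to zero
energy. A charged-current interaction occurs at the rate
$\lambda(E)=N_A\sCC(E)$ per unit column depth. It removes the neutrino and
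yields a muon of no greater energy.

Let $G(E,s)$ be the probability that a muon born with energy $E$ is still above
the threshold $\Em$ after a column depth $s$, with $G=0$ for $s<0$. We take $G$
to be continuous and nondecreasing in $E$, and it is nonincreasing for
$s\ge 0$. The first two moments of the range are
$\langle R\rangle=\int G\,ds$ and $\langle R^2\rangle=2\int sG\,ds$. A small
buried detector of projected area $A$ sees a column depth $z(\theta)$ at zenith
angle $\theta$. For an isotropic flux $\phi(E)$ per steradian, the rate of
entering muons is
\begin{equation}
{\rm Rate}=A\int dE\,\phi(E)\,\Acc(E).
\label{rate}
\end{equation}
The acceptance $\Acc$ is the probability of delivering a muon, integrated over
upward directions. Ref.~\cite{source} approximates it by the product of a
conversion probability and a shadow factor.

To include regeneration exactly, switch off the charged current and let $E_t$
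be the random energy of a neutrino that starts with $E_0=E$. The distribution
of this history does not depend on direction. Put
\begin{equation}
h(t)=\lambda(E_t),\qquad H(t)=\int_0^t h(t')\,dt',\qquad p(t)=h(t)e^{-H(t)}.
\end{equation}
Restoring the charged current multiplies the probability of each history up to
depth $t$ by $e^{-H(t)}$. Given the history, the muon is thus born at depth $t$
with density $p(t)$. Its energy is at most $E$, so
\begin{equation}
\Acc(E)\le\big\langle J[h]\big\rangle,\qquad
J[h]=\int_0^\infty dt\,p(t)\,\psi(t),\qquad
\psi(t)=\int d\Omega\;G\big(E,z(\theta)-t\big),
\label{J}
\end{equation}
where the average is over histories. Since $E_t$ can only fall, \emph{$h$ is
nonincreasing in every history}. The weight $\psi$ involves only geometry and
muon propagation. We say that it has $k$ peaks if there are points
$0=t_0<t_1<\dots<t_{2k}=\infty$ such that $\psi$ is nondecreasing on each
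interval $(t_{2i-2},t_{2i-1})$ and nonincreasing on each interval
$(t_{2i-1},t_{2i})$. Our main result is the following.

\begin{quote}\itshape
Fix $E$ and a cap $0<\Lambda\le\infty$, and let $\psi$ have $k$ peaks. Consider
all neutral-current interactions and all charged-current interactions with
nondecreasing $\sCC$ and $\lambda(E)\le\Lambda$. The supremum of $\Acc(E)$ over
these interactions equals the supremum of $J[h]$ over nonincreasing step
functions $0\le h\le\Lambda$ with at most $k$ values. In particular, for one
peak,
\begin{equation}
\sup\Acc(E)=\sup_{\lambda\le\Lambda}\Acc_0(\lambda),\qquad
\Acc_0(\lambda)=\int d\Omega\int_0^{z}ds\;\lambda\,e^{-\lambda(z-s)}\,G(E,s).
\label{main}
\end{equation}
\end{quote}

To prove the upper bound, we compare each history with a simpler one. The
device of crossing a concave $H$ with straight lines comes from reliability
theory \cite{barlow}. Let $L_i$ be the line that meets $H$ at $t_{2i-2}$ and
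$t_{2i-1}$, and let $\tilde H=\min_{i\le k}L_i$. Because $H$ is concave,
$L_i\le H$ between these two points and $L_i\ge H$ outside them. Hence
$\tilde H\le H$ on the intervals where $\psi$ rises, $\tilde H\ge H$ on those
where it falls, and $\tilde H=H$ at every finite $t_j$. The derivative
$\tilde h=\tilde H'$ is a nonincreasing step function with at most $k$ values,
all in $[0,\Lambda]$.

Now draw $\xi>0$ with density $e^{-\xi}$, and let $T$ and $\tilde T$ be the
first depths at which $H$ and $\tilde H$ reach $\xi$. If $\xi$ is never reached
the depth is infinite, and $\psi(\infty)=0$. Then $J[h]$ and $J[\tilde h]$ are
the means of $\psi(T)$ and $\psi(\tilde T)$. Since $H$ and $\tilde H$ agree at
the points $t_j$, the depths $T$ and $\tilde T$ lie in the same interval. On a
rising interval $\tilde T\ge T$, and on a falling interval $\tilde T\le T$. In
both cases $\psi(\tilde T)\ge\psi(T)$. Thus
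\begin{equation}
J[h]\le J[\tilde h]
\label{chord}
\end{equation}
for every history, and Eq.~(\ref{J}) gives the upper bound.

For the converse, give the muon all of the neutrino's energy. If $h$ is
constant, a constant $\sCC$ without neutral currents gives $\Acc=J[h]$. For a
general step function $h$, define a nondecreasing cross section by
$\lambda(E-\epsilon t)=h(t)$. Let neutral-current scatterings occur at a rate
$m$, each removing an energy $\epsilon/m$. As $m\to\infty$, the law of large
numbers gives $E_t\to E-\epsilon t$. By bounded convergence, $\Acc$ tends to
$J[h]$ with $G(E,\cdot)$ replaced by $G(E-\epsilon t,\cdot)$. Letting
$\epsilon\to0$ completes the proof.

The upper bound extends in two ways. First, suppose that
$\bar\lambda\le\lambda\le\kappa\bar\lambda$ above threshold, with $\bar\lambda$
nondecreasing. Neutrinos below threshold can be discarded, and
$he^{-H}\le\kappa\bar he^{-\bar H}$ in each history, so the bound is multiplied
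by at most $\kappa$. For Eq.~(\ref{mono}) we may take $\kappa=(1+M/2\Em)^2$,
which is less than $1.001$ for $\Em\ge100$~TeV and nuclei as heavy as iron.
Second, if the charged-current inelasticity distribution is known, $G$ may be
averaged over it, provided that the average is nondecreasing in $E$.

For a point source we omit the angular integral. Then $\psi(t)=G(E,z-t)$ has
one peak, and Eq.~(\ref{main}) applies to any Earth model. For a definite range
$R<z$, maximizing $e^{-\lambda(z-R)}-e^{-\lambda z}$ gives the largest possible
probability of delivering a muon,
\begin{equation}
P_{\rm max}=\frac Rz\left(1-\frac Rz\right)^{z/R-1}.
\end{equation}
If the range fluctuates but never exceeds $R_{\rm max}<z$, the choice
$\lambda=1/z$ and the inequality $\lambda e^{-\lambda t}\le1/(et)$ give
\begin{equation}
\frac{\langle R\rangle}{e\,z}\le P_{\rm max}\le
\frac{\langle R\rangle}{e\,(z-R_{\rm max})}.
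\label{point}
\end{equation}
The factor $1/e$ is familiar for pure absorption. Equation~(\ref{point}) shows
that no amount of regeneration improves on it.

For a diffuse flux, write $u=|\cos\theta|$. Suppose that $z(u)$ is increasing
and convex, as it is for a detector inside a uniform sphere. Then $w=du/dz$ is
nonincreasing beyond the horizontal column depth $z_0=z(0)$. For $t<z_0$ every
$G(E,z-t)$ is nondecreasing in $t$. For $t>z_0$,
$\psi(t)=2\pi\int ds\,G(E,s)\,w(t+s)$ is nonincreasing. There is one peak, and
Eq.~(\ref{main}) is again the exact maximum.

In Ref.~\cite{gqrs96}, rates were bracketed by computing the attenuation with
$\sigma_{\rm tot}$ and with $\sCC$. The lower estimate counts first
interactions only, and is always valid. For one peak, Eq.~(\ref{main}) with
$\Lambda=\lambda(E)$ proves the upper estimate whenever $\Acc_0$ increases up
to $\lambda(E)$. Beyond the maximum of $\Acc_0$ that estimate can fail, and the
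maximum must be used in its place.

In the real Earth, each jump in density can add a peak to $\psi$. We can still
obtain a closed form. Choose a convex, increasing function
$\hat z(u)\le z(u)$ with $\hat z(0)=z_0>0$, and define
\begin{equation}
\frac1Z=\sup_{\lambda\le\Lambda}\;\lambda\int_0^1du\;e^{-\lambda\hat z(u)}.
\label{Z}
\end{equation}
In every history $p$ is nonincreasing, so
\begin{equation}
\int_0^1du\,p(z(u))\le\int_0^1du\,p(\hat z(u))\le\frac1Z.
\label{thin}
\end{equation}
The last step is Eq.~(\ref{chord}) for the weight $du/d\hat z$, which has one
peak. To allow for the muon range, take $s\le z_0/2$ and put $c=1-s/z_0$. Then
$z-s\ge cz$, so $p(z-s)\le p(cz)$. The density $c\,p(ct)$ belongs to the
nonincreasing rate $c\,h(ct)\le\Lambda$, and Eq.~(\ref{thin}) gives
$\int du\,p(z-s)\le1/(cZ)\le(1+2s/z_0)/Z$. Muons born farther away than $z_0/2$
arrive with probability at most $G(E,z_0/2)$. Integrating over $s$, we find
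\begin{equation}
\frac{\Acc(E)}{2\pi}\le
\frac{\langle R\rangle+\langle R^2\rangle/z_0}{Z}+G(E,z_0/2).
\label{closed}
\end{equation}

We fold this with a spectrum, taking $\Lambda=\infty$. Let
$F(E)=\int_E^\infty\phi\,dE'$, and assume that $F(E)\le F_0\Em/E$ above
threshold. Assume also that a muon above threshold loses a fraction $v$ of its
energy at a rate of at least $\omega(v)\,dv$, in every medium, and set
$b=\int v\,\omega(v)\,dv$. Ionization and any further collisions only lower the
energy. A muon that is still above threshold after a column depth $s$ therefore
has energy at most $E\,\Pi_s$, where $\Pi_s=\prod_j(1-v_j)$ runs over Poisson
collisions of rate $\omega$. The standard moment formula (see, e.g.,
Ref.~\cite{mb}) is $\langle\Pi_s\rangle=e^{-bs}$. It follows that
\begin{equation}
\int dE\,\phi(E)\,G(E,s)\le\big\langle F(\Em/\Pi_s)\big\rangle\le F_0e^{-bs},
\end{equation}
and Eqs.~(\ref{rate}) and (\ref{closed}) yield
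\begin{equation}
{\rm Rate}\le2\pi AF_0\left[\frac1{bZ}\left(1+\frac2{bz_0}\right)
+e^{-bz_0/2}\right].
\label{ceiling}
\end{equation}
No neutrino cross section appears on the right-hand side.

We evaluate $Z$ for a spherically symmetric model of the IceCube site, with
Earth radius $6371$~km. The detector lies at radius $r$, at a depth of
$1.95$~km in ice of density $\rho_0=0.92$~g/cm$^3$. Bedrock begins $0.87$~km
lower, and its density is everywhere at least $\rho_1=2.6$~g/cm$^3$
\cite{prem}. The path length to the surface is
$\ell=ru+\sqrt{r^2u^2+\ell_0^2}$, so that $2ru=\ell-\ell_0^2/\ell$. Here
$\ell_0=157.6$~km, which gives $z_0=1.45\times10^7$~g/cm$^2$. A trajectory
grazes the rock at $ru_1=105.3$~km, where $\ell/\ell_0=x_1=1.8704$.

For $u\le u_1$ we take $\hat z=z=\rho_0\ell$. For $u>u_1$ we have
$z\ge\rho_0\ell+2r(\rho_1-\rho_0)\sqrt{u^2-u_1^2}$. Using
$(1+y)^{-1/2}\ge1-y/2$, the $u$-derivative of this last expression is at least
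\begin{equation}
2r\rho_1+\frac{2(\rho_1-\rho_0)r^2u_1^2-\rho_0\ell_0^2}{2ru^2}>2r\rho_1 .
\end{equation}
We may therefore continue $\hat z$ beyond $u_1$ as a straight line of slope
$2r\rho_1$, which keeps it convex. With $\zeta=\lambda z_0$ and
$x=\ell/\ell_0$, and in units of cm$^3$/g,
\begin{align}
2r\lambda\int_0^1du\,e^{-\lambda\hat z}
&\le\frac\zeta{\rho_0}\int_1^{x_1}dx\,\big(1+x^{-2}\big)e^{-\zeta x}
+\frac{e^{-\zeta x_1}}{\rho_1}\nonumber\\
&\le 0.779\,\zeta e^{-\zeta}+(0.674\,\zeta+0.385)\,e^{-1.87\zeta}
\equiv g_+(\zeta).
\label{gplus}
\end{align}
In the second line we replaced the convex function $e^{-\zeta x}$ by its chord.
The weight $1+x^{-2}$ has integral $1.3357$ and first moment $1.8753$ on
$[1,x_1]$. To the digits shown, the derivative satisfies
$e^\zeta g_+'=0.779(1-\zeta)-(0.046+1.260\,\zeta)e^{-0.87\zeta}$, which
decreases on $[0,1]$ and is negative beyond. The only maximum is at
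$\zeta=0.46$, where $g_+<0.521$. Hence
\begin{equation}
Z>2.44\times10^9\ {\rm g/cm^2}.
\label{Znum}
\end{equation}

To see how much has been lost in these steps, we bound the acceptance from
below. The density is less than $\rho_2=3.55$~g/cm$^3$ down to a depth of
400~km \cite{prem}, which is reached at $u=0.348$. Between $u_1$ and this value,
$z\le2r\rho_2u+\rho_0\ell_0/x_1$. Together with Jensen's inequality in the ice,
this gives
\begin{equation}
2r\lambda\int_0^1du\,e^{-\lambda z}\ge
1.45\,\zeta e^{-1.41\zeta}+0.281\left(e^{-5.7\zeta}-e^{-109\zeta}\right)
\equiv g_-(\zeta).
\label{gminus}
\end{equation}
The two bounds are compared in Table~1. The same estimates apply to the
two-valued rate with $hz_0=0.5$ for $t<x_1z_0$ and $hz_0=0.03$ afterwards. They
give $2r\int du\,p(z)\ge0.358+0.094>0.45$. For ranges short compared with
$z_0$, the exact maximum of $\Acc$ thus lies between $0.45$ and $0.521$~cm$^3$/g
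times $2\pi\langle R\rangle/2r$. The closed form exceeds it by at most $16\%$.

\begin{table}[t]
\caption{Acceptance in units of $2\pi\langle R\rangle/2r$, in cm$^3$/g, for
ranges short compared with $z_0$. The third column is a lower bound for a
constant $\sCC=\sigma$ without neutral currents. The fourth is an upper bound
for all interactions with nondecreasing $\sCC\le\sigma$.}
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline
$\sigma$ (cm$^2$) & $\zeta$ & $g_-(\zeta)$ &
$\max_{\zeta'\le\zeta}g_+(\zeta')$\\ \hline
$3.4\times10^{-33}$ & 0.03 & 0.267 & 0.406\\ \hline
$1.1\times10^{-32}$ & 0.1 & 0.284 & 0.446\\ \hline
$3.4\times10^{-32}$ & 0.3 & 0.335 & 0.509\\ \hline
$6.9\times10^{-32}$ & 0.6 & 0.382 & 0.521\\ \hline
$1.7\times10^{-31}$ & 1.5 & 0.262 & 0.521\\ \hline
\end{tabular}
\end{center}
\end{table}

The cross sections in Table~1 span the Standard Model total cross section from
about $2\times10^7$ to $10^{12}$~GeV \cite{gqrs98}. First interactions alone
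supply $(\sCC/\sigma_{\rm tot})\,g_-$, with $\zeta$ computed from
$\sigma_{\rm tot}$. At each tabulated point, then, no change in the cross
sections can raise the acceptance per unit mean range by more than a factor
$2\sigma_{\rm tot}/\sCC\approx2.8$ over its Standard Model value.

For the muon losses we take $b=3.2\times10^{-6}$~cm$^2$/g. This is the
radiative coefficient of water near 10~TeV; the losses are larger in rock and
at higher energies \cite{groom}. Including the factor $\kappa$,
Eqs.~(\ref{ceiling}) and (\ref{Znum}) give, for $\Em\ge100$~TeV,
\begin{equation}
{\rm Rate}<1.34\times10^{-4}\times2\pi AF_0 .
\label{number}
\end{equation}
For a spectrum at least as steep as $E^{-2}$, $F_0$ is simply the flux above
threshold, and Eq.~(\ref{number}) allows fewer than one muon per 7400
neutrinos. Table~2 lists the resulting limits for two benchmark fluxes. The
inequality can also be read as a lower limit on the flux. A mean rate of one
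$\nu_\mu$-induced upward muon per km$^2$ per year above 1~PeV requires
$EF(E)>3.7\times10^{-9}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ at some
$E\ge1$~PeV, whatever the structure functions.

\begin{table}[t]
\caption{Upper limits from Eq.~(\ref{number}) on the number of upward
$\mu^-+\mu^+$ per year entering an area $A=1$~km$^2$. The $\nu_\mu+\bar\nu_\mu$
fluxes are in GeV$^{-1}$\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$. The second is the fit
of Ref.~\cite{ic}, extrapolated above 5~PeV.}
\begin{center}
\begin{tabular}{||l|c|c|c|c||}\hline
Flux $\phi$ \hfill $\Em=$ & 100 TeV & 1 PeV & 10 PeV & 100 PeV\\ \hline
$10^{-8}\,(E/{\rm GeV})^{-2}$ & 27 & 2.7 & 0.27 & 0.027\\ \hline
$1.44\times10^{-18}\,(E/100\ {\rm TeV})^{-2.37}$ & 28 & 1.2 & 0.051 & 0.0022\\
\hline
\end{tabular}
\end{center}
\end{table}

We turn last to resonances, for which the cross section need not be monotonic.
Some other assumption is then necessary. The construction that proved the
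converse above could otherwise place every interaction just in front of the
detector, and a point source would deliver muons with probability close to one.
It suffices to assume that, at every energy, a fraction of at least $f>0$ of
all interactions remove the neutrino.

Let $n$ count the interactions up to and including the last, so that
${\rm Prob}(n>j)\le(1-f)^j$. Given the sequence of energies, the free paths are
$\xi_i/\lambda_i$, where the $\lambda_i$ are the total interaction rates and
the $\xi_i$ are independent unit exponentials. The sum $\Gamma_n=\sum_i\xi_i$
has a gamma distribution and is independent of the ratios $\xi_i/\Gamma_n$. The
depth of the last interaction is therefore $\Gamma_n$ times an independent
scale factor. The mean of $\psi$ at that depth is at most
$C_n=\sup_\lambda\langle\psi(\Gamma_n/\lambda)\rangle$. Moreover
$C_n\le C_{n+1}$, because $\Gamma_n$ is $\Gamma_{n+1}$ times an independent
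factor. Hence, for any energy dependence,
\begin{equation}
\Acc(E)\le\sum_{n=1}^\infty f(1-f)^{n-1}C_n .
\end{equation}
The density of $\Gamma_n/\lambda$ at depth $t$ is at most
$n^ne^{-n}/[(n-1)!\,t]$. For a point source this gives
\begin{equation}
P\le\frac{\langle R\rangle}{z-R_{\rm max}}
\sum_{n=1}^\infty f(1-f)^{n-1}\frac{n^ne^{-n}}{(n-1)!}.
\end{equation}
For $f=0.7$, close to the Standard Model value, the sum is $0.436$, compared
with $1/e=0.368$ in Eq.~(\ref{point}). Arbitrary resonances can then raise the
point-source ceiling by at most $19\%$. We do not claim that this last bound is
attained.

To summarize, the insensitivity of upward-muon rates to the cross section,
observed for particular models in Refs.~\cite{source,hmms}, has a counterpart
that holds for all structure functions and all neutral-current interactions.
The maximum acceptance is given exactly by Eq.~(\ref{main}) for a point source
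or a convex column depth, and by a maximization over $k$-step rates when the
weight has $k$ peaks. In our model of the IceCube site, a flux
$E^2\phi=10^{-8}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ yields at most 2.7 upward
muons per km$^2$ per year above 1~PeV. These limits do not replace detailed
calculations of the central value, but no future revision of the small-$x$
parton distributions can raise the rates above them.

\end{document}
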